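\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Tv}{\operatorname{Tv}_c}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of the tight colorful Tverberg bound]{A short proof of the tight colorful no-dimensional Tverberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barabanshchikova, Ivanov, and Polyanskii proved that any $k$-point multisets $Q_1,\dots,Q_n$ in a Euclidean space can be split into $k$ transversals whose convex hulls meet a ball of radius
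\[
\sqrt{\frac{k-1}{2k}}\,\Big(\sum_{1\le t\le n}\frac{1}{\diam^2 Q_t}\Big)^{-1/2},
\]
and that this radius is optimal. We give a short, self-contained proof. Minimizing one sum of squares brings the weighted centroids of the transversals pairwise close, and Jung's theorem, applied once to these $k$ points, gives the ball. The argument needs no induction on the number of colors, no subadditivity theorem for the Chebyshev radius, and no extension theorem. The same pairwise estimate also yields their bounds in terms of Chebyshev radii and of the inter-color diameter.
\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem~\cite{Tve66} splits any $(k-1)(d+1)+1$ points of $\R^d$ into $k$ parts whose convex hulls have a common point. In its colorful variants, the points come in color classes, and each part must receive one point of every color.

Let $Q_1,\dots,Q_n$ be multisets of $k\ge2$ points each. Enumerate every class in some order, $Q_t=\{x_{1t},\dots,x_{kt}\}$. The tuples
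\[
P_i=(x_{i1},\dots,x_{in}),\qquad 1\le i\le k,
\]
are then said to form a \emph{complete system of disjoint transversals}, or a \emph{complete system} for short. B\'ar\'any and Larman~\cite{BL92} conjectured that any $d+1$ classes in $\R^d$ admit a complete system for which the sets $\conv P_i$ have a common point.

Adiprasito, B\'ar\'any, Mustafa, and Terpai~\cite{ABMT20} showed that an approximate conclusion holds for every $n$, whatever the dimension. Their averaging argument gives a complete system whose convex hulls all meet a ball of radius
\[
\frac{1+\sqrt2}{\sqrt n}\,\max_{1\le t\le n}\diam Q_t .
\]
Algorithmic versions were studied in~\cite{CM22,HR24} and versions for Banach spaces in~\cite{Iva21,IK26}; see also the survey~\cite{Pol25}.

Denote by $\Tv(\ell_2,k,n)$ the least factor that can replace $(1+\sqrt2)/\sqrt n$ for classes in the real Hilbert space $\ell_2$. Barabanshchikova, Ivanov, and Polyanskii found this factor, and more generally the best radius for classes of any given diameters.

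\begin{thm}[{\cite[Theorem~1.3]{BIP}}]\label{thm:main}
Let $Q_1,\dots,Q_n$ be $k$-point multisets in a Euclidean space. Put $D_t=\diam Q_t$ and
\[
D=\Big(\frac1{D_1^2}+\dots+\frac1{D_n^2}\Big)^{-1/2},
\]
with $D=0$ if some $D_t$ vanishes. Then, for some complete system $\{P_1,\dots,P_k\}$, a ball of radius
\[
D\sqrt{\frac{k-1}{2k}}
\]
meets all the sets $\conv P_1,\dots,\conv P_k$.

For any positive $D_1,\dots,D_n$, there are classes in $\ell_2$ with these diameters for which no complete system admits a smaller ball. Consequently,
\[
\Tv(\ell_2,k,n)=\frac1{\sqrt{2n}}\sqrt{\frac{k-1}{k}}.
\]
\end{thm}

The purpose of this note is to simplify the proof of Theorem~\ref{thm:main}. The only earlier proof we know is that of~\cite{BIP}. It first shows that two sequences can be matched so that the squared Chebyshev radius (the radius of the smallest enclosing ball) is subadditive under termwise addition. This step uses Alexander's formula for the Chebyshev radius~\cite{Ale84} or, in a variant due to Karasev~\cite[Remark~3.4]{BIP}, Kirszbraun's extension theorem~\cite{Kir34}. Induction then extends subadditivity to $n$ sequences, and Jung's theorem~\cite{Jun01}, applied to each class, converts radii into diameters.

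We work with distances throughout and introduce a ball only at the last step. Apart from Jung's theorem, all we need is the following lemma, whose proof takes a few lines.

\begin{lem}\label{lem:exchange}
Let $Q_1,\dots,Q_n$ be $k$-point multisets in a Euclidean space, and let $\lambda_1,\dots,\lambda_n\in\R$. There is a complete system for which the points $z_i=\lambda_1x_{i1}+\dots+\lambda_nx_{in}$ satisfy
\begin{equation}\label{eq:pairwise}
|z_i-z_j|^2\le\sum_{1\le t\le n}\lambda_t^2\,|x_{it}-x_{jt}|^2
\qquad\text{for all }1\le i,j\le k.
\end{equation}
\end{lem}

The exchange argument behind the lemma has a long history. Quadratic extremal choices appear in the proofs of Tverberg's theorem in~\cite{TV93,Rou01}, and they were used for red-blue matchings in~\cite{HPSS19,PPV24}. Permuting the entries within the columns of a matrix to even out its row sums is the principle of the rearrangement algorithm~\cite{PR12,BJV18}. The closest precedent is~\cite{BIP} itself. For $n=2$, inequality~\eqref{eq:pairwise} is inequality~(3.1) there. For equal weights, our extremal choice and~\eqref{eq:pairwise} are equivalent, after expanding squares, to~(4.2) and~(4.1) there. In that paper, however, they lead to the factor $\sqrt{2/n}$ \cite[Corollary~4.4]{BIP}, which is more than twice the optimal one. What we add is the observation that~\eqref{eq:pairwise}, read as a bound on the \emph{diameter} of $\{z_1,\dots,z_k\}$, already gives the sharp theorem.

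Section~\ref{sec:idea} explains the idea. Section~\ref{sec:diameter} contains the whole proof of Theorem~\ref{thm:main}, including a proof of Jung's theorem. Section~\ref{sec:other}, which is not needed for Theorem~\ref{thm:main}, derives the Chebyshev radius and inter-color diameter bounds of~\cite{BIP} from the same lemma.

\subsection*{Notation}
A Euclidean space is a real inner product space of any dimension, with norm $|\cdot|$. Balls are closed. The indices $i,j,m\in\{1,\dots,k\}$ label transversals, and $s,t\in\{1,\dots,n\}$ label colors. We will use the identity
\begin{equation}\label{eq:identity}
\sum_{1\le p<q\le N}|a_p-a_q|^2=N\sum_{1\le p\le N}|a_p|^2-\Big|\sum_{1\le p\le N}a_p\Big|^2,
\end{equation}
which is checked by expanding the squares.

\section{General idea behind the proof}\label{sec:idea}

The proof combines the arguments for the two extreme cases of the theorem, $k=2$ and $n=1$.

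\medskip\noindent\textbf{Two transversals.}
For $k=2$, choosing a complete system means choosing a sign $\varepsilon_t$ for each vector $v_t=\lambda_t(x_{1t}-x_{2t})$. Lemma~\ref{lem:exchange} is then the familiar fact that the best signs satisfy $|\sum_t\varepsilon_tv_t|^2\le\sum_t|v_t|^2$. For general $k$, exchanges between $P_i$ and $P_j$ preserve $z_i+z_j$, and
\[
2\big(|z_i|^2+|z_j|^2\big)=|z_i+z_j|^2+|z_i-z_j|^2 .
\]
Thus a system minimizing $\sum_i|z_i|^2$ has the best signs for all pairs of transversals at once.

\medskip\noindent\textbf{One color.}
For $n=1$, the upper bound in Theorem~\ref{thm:main} is Jung's theorem for $k$ points. With suitable weights, the points $z_i$ lie in the sets $\conv P_i$ and have pairwise distances at most $D$. We may therefore treat them as a single color class.

\section{Diameter results}\label{sec:diameter}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
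Among the finitely many complete systems, choose one minimizing $|z_1|^2+\dots+|z_k|^2$. Fix $i\ne j$ and put $v_t=\lambda_t(x_{it}-x_{jt})$, so that $\sum_tv_t=z_i-z_j$. Exchanging $x_{it}$ and $x_{jt}$ replaces $z_i,z_j$ by $z_i-v_t,\ z_j+v_t$ and leaves the other points in place. By minimality,
\[
|z_i|^2+|z_j|^2\le|z_i-v_t|^2+|z_j+v_t|^2,
\qquad\text{that is,}\qquad
\iprod{z_i-z_j}{v_t}\le|v_t|^2 .
\]
Summing over $t$ gives~\eqref{eq:pairwise}.
\end{proof}

To keep the note self-contained, we recall a standard proof of Jung's theorem. It maximizes the same quadratic form as~\cite{Ale84}. Only the statement is used in the proof of Theorem~\ref{thm:main}.

\begin{prp}[Jung~\cite{Jun01}]\label{prp:jung}
Points $z_1,\dots,z_k$ of a Euclidean space with pairwise distances at most $D$ lie in a ball of radius $D\sqrt{(k-1)/(2k)}$.
\end{prp}

\begin{proof}
Choose weights $\theta_i\ge0$ with sum $1$ that maximize
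\begin{equation}\label{eq:V}
V(\theta)=\frac12\sum_{i,j}\theta_i\theta_j|z_i-z_j|^2=\sum_i\theta_i|z_i|^2-\Big|\sum_i\theta_iz_i\Big|^2 .
\end{equation}
Translating the points does not change $V$, so we may assume that $\sum_i\theta_iz_i=0$. Let $\delta_m$ be the unit mass at an index $m$. For $0<\varepsilon<1$,
\[
V(\theta)\ge V\big((1-\varepsilon)\theta+\varepsilon\delta_m\big)=(1-\varepsilon)V(\theta)+(\varepsilon-\varepsilon^2)|z_m|^2 ,
\]
so $(1-\varepsilon)|z_m|^2\le V(\theta)$. Letting $\varepsilon\to0$, we get, for every $m$,
\[
|z_m|^2\le V(\theta)\le\frac{D^2}2\Big(1-\sum_i\theta_i^2\Big)\le\frac{D^2}{2}\Big(1-\frac1k\Big).\qedhere
\]
\end{proof}

\subsection{Proof of the tight bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The upper bound.} If some $D_t$ is zero, all transversals have the same point of color $t$, and we are done. Otherwise, apply Lemma~\ref{lem:exchange} with $\lambda_t=D^2/D_t^2$. These weights are positive and sum to $1$. Hence $z_i\in\conv P_i$, and
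\[
|z_i-z_j|^2\le\sum_t\lambda_t^2D_t^2=D^2\sum_t\lambda_t=D^2 .
\]
Proposition~\ref{prp:jung} gives the required ball.

\smallskip
\emph{Optimality.} Take $kn$ orthonormal vectors $e_{it}\in\ell_2$ and set
\[
Q_t=\frac{D_t}{\sqrt2}\,\{e_{1t},\dots,e_{kt}\},
\]
so that $\diam Q_t=D_t$. (This is a weighted form of the simplex example in~\cite{ABMT20}; see also~\cite[Section~5]{IK26}.) Consider any complete system, and suppose that a ball with center $c$ and radius $R$ contains points $p_i\in\conv P_i$, $1\le i\le k$. If $p_i$ has convex coefficients $\mu_1,\dots,\mu_n$, the Cauchy--Schwarz inequality gives
\[
2|p_i|^2=\sum_t\mu_t^2D_t^2\ge\frac{(\sum_t\mu_t)^2}{\sum_tD_t^{-2}}=D^2 .
\]
Different transversals use disjoint sets of basis vectors. Thus the $p_i$ are pairwise orthogonal, and $|p_i-p_j|^2\ge D^2$ for $i\ne j$. By~\eqref{eq:identity} applied to the vectors $p_i-c$,
\[
\binom k2D^2\le\sum_{i<j}|p_i-p_j|^2\le k\sum_i|p_i-c|^2\le k^2R^2 .
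\]
Therefore $R\ge D\sqrt{(k-1)/(2k)}$.

Finally, $D\le n^{-1/2}\max_tD_t$, with equality when all the $D_t$ coincide. The two bounds thus give the value of $\Tv(\ell_2,k,n)$.
\end{proof}

\section{Chebyshev radius and inter-diameter results}\label{sec:other}

In~\cite{BIP}, the bounds in terms of Chebyshev radii and of the inter-color diameter have separate proofs. We show that both follow by averaging~\eqref{eq:pairwise}.

For a random vector $Y$ with finitely many values and an independent copy $Y'$, write
\[
\Var Y=\E|Y-\E Y|^2=\min_c\E|Y-c|^2=\tfrac12\,\E|Y-Y'|^2 .
\]
Let $I$ be a random index in $\{1,\dots,k\}$ with an arbitrary distribution $\theta$. Then $\Var z_I$ is the quantity $V(\theta)$ from~\eqref{eq:V}. Substituting two independent copies of $I$ into~\eqref{eq:pairwise} and taking expectations, we obtain
\begin{equation}\label{eq:variance}
\Var z_I\le\sum_t\lambda_t^2\Var x_{It}.
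\end{equation}
We combine this with a standard criterion, familiar from proofs of Kirszbraun's theorem.

\begin{lem}\label{lem:balls}
Let $z_1,\dots,z_k$ be points of a Euclidean space, and let $r_1,\dots,r_k\ge0$. If $\Var z_I\le\E\, r_I^2$ for every random index $I$, then the balls with centers $z_i$ and radii $r_i$ have a common point.
\end{lem}

\begin{proof}
Let the distribution $\theta$ maximize $W(\theta)=V(\theta)-\sum_i\theta_ir_i^2$, and translate the points so that $\sum_i\theta_iz_i=0$. Comparing $\theta$ with $(1-\varepsilon)\theta+\varepsilon\delta_m$, as in Proposition~\ref{prp:jung}, gives $(1-\varepsilon)|z_m|^2-r_m^2\le W(\theta)\le0$. Letting $\varepsilon\to0$, we see that every ball contains the origin.
\end{proof}

Denote the Chebyshev radius of a set $A$ by $\Rad A$.

\begin{cor}[{cf.\ \cite[Theorems~1.4, 3.5, and~4.1]{BIP}}]\label{cor:other}
Every complete system satisfying~\eqref{eq:pairwise} has the following properties.
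\begin{enumerate}
\item $\Rad^2\{z_1,\dots,z_k\}\le\sum_t\lambda_t^2\Rad^2Q_t$.
\item If $n\ge2$ and $\lambda_1=\dots=\lambda_n=1/n$, then the balls centered at the centroids $z_i$, with radii given by
\[
r_i^2=\frac1{n^2(n-1)}\sum_{s<t}|x_{is}-x_{it}|^2,
\]
have a common point.
\end{enumerate}
\end{cor}

\begin{proof}
Since $x_{It}$ takes values in $Q_t$, we have $\Var x_{It}\le\Rad^2Q_t$. The first assertion now follows from~\eqref{eq:variance} and Lemma~\ref{lem:balls} with equal radii.

For the second, apply~\eqref{eq:identity} to the vectors $x_{It}-\E x_{It}$, and then use~\eqref{eq:variance} in the form $\sum_t\Var x_{It}\ge n^2\Var z_I$:
\begin{align*}
n^2(n-1)\,\E\, r_I^2&\ge\sum_{s<t}\Var(x_{Is}-x_{It})\\
&=n\sum_t\Var x_{It}-n^2\Var z_I\ \ge\ n^2(n-1)\Var z_I .
\end{align*}
Lemma~\ref{lem:balls} applies again.
\end{proof}

Let $\Delta$ be the inter-color diameter, that is, the largest distance between points of different classes. In the second assertion $r_i\le\Delta/\sqrt{2n}$, so a ball of radius $\Delta/\sqrt{2n}$ contains all the centroids. This is the bound of~\cite[Theorem~1.5]{BIP}.

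Its sharpness comes from the example of~\cite[Lemma~3.7]{BIP}. Let the classes lie in pairwise orthogonal subspaces and consist of unit vectors with zero sum, so that $\Delta=\sqrt2$. For any complete system, the vectors $u_i=\sum_tx_{it}$ have length $\sqrt n$ and sum to zero. Thus every point $c$ satisfies $\iprod{c}{u_i}\le0$ for some $i$, whereas $\iprod{p}{u_i}=1$ for all $p\in\conv P_i$. The distance from $c$ to $\conv P_i$ is then at least $1/\sqrt n=\Delta/\sqrt{2n}$.

\subsection{Algorithmic aspects}
The minimization in Lemma~\ref{lem:exchange} is not itself an efficient algorithm, since for $k=2$ on the line it contains the number partitioning problem. However, our deductions use only~\eqref{eq:pairwise}, and the polynomial-time procedure of~\cite[Subsection~3.2]{BIP} also achieves this inequality. Indeed, suppose that the partial sums $y_i=\sum_{s<t}\lambda_sx_{is}$ have been fixed. Enumerating $Q_t$ so as to minimize $\sum_i|y_i+\lambda_tx_{it}|^2$ is a $k\times k$ assignment problem. By the proof of Lemma~\ref{lem:exchange} for two colors, this step increases $|y_i-y_j|^2$ by at most $\lambda_t^2|x_{it}-x_{jt}|^2$. Hence~\eqref{eq:pairwise} holds after $n-1$ steps. By Corollary~\ref{cor:other}, the same procedure with equal weights also attains the inter-color bound $\Delta/\sqrt{2n}$. A polynomial-time algorithm for that bound was asked for in~\cite[Subsection~3.3]{Pol25}.

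\end{document}
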